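\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand\BR{{\mathbb R}}
\newcommand\eps{\varepsilon}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\inv{^{-1}}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cD{\mathcal D}
\newcommand\cQ{\mathcal Q}

\begin{document}
\title[Open books as real Milnor fibrations]
{Every open book on a bounding manifold is a real Milnor fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polynomial map to $\BR^p$ with an isolated critical point on a real
isolated singularity defines an open book on the link. We prove the converse
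in every dimension and for every $p\ge2$: an open book with non-empty binding
on a closed manifold $M$ arises in this way if and only if $M$ is a boundary.
The fibration is realized up to diffeomorphism, and its projection is $f/|f|$.
\end{abstract}
\maketitle

\section{Introduction}
Let $f:(\BR^n,0)\to(\BR^p,0)$, $p\ge 2$, be a polynomial map with an isolated
critical point. Milnor \cite[\S11]{Milnor} attached to $f$ a fibration over
$S^{p-1}$ which makes a small sphere an open book, and he asked for non-trivial
examples. His construction works equally well on a real algebraic set $X$ with
an isolated singular point, where it gives an open book on the link of $X$.
For holomorphic functions this is the setting of Hamm \cite{Hamm}. There the
open books are very special: the monodromy is quasi-unipotent, and those on a
given $X$ all support the same contact structure \cite{CNP}.

In the real case the known constructions rely on symmetry or on special
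equations. Looijenga \cite{Lo} realized the open books on spheres which are
antipodally symmetric, and further examples were derived from this in
\cite{AHSS}. Pichon and Seade \cite{PS} used functions $f\bar g$, Oka
\cite{Oka} introduced the strongly non-degenerate mixed functions, and Bode
\cite{Bode} realized the closures of T-homogeneous braids. If one forgets the
fibration, there are general answers due to Akbulut and King \cite{AK1,AK2}.
In particular, a closed manifold is the link of a real isolated singularity if
and only if it bounds.

Our aim is to show that the fibration imposes no further condition.
\emph{An open book with non-empty binding on a closed manifold $M$ is the Milnor
fibration of a polynomial map on a real isolated singularity if and only if $M$
bounds} (Theorem \ref{main}). No hypothesis is made on the dimensions, the page
or the monodromy. The singularity $X$ is constructed together with the map.
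When $M$ is a sphere, $X$ is locally homeomorphic to $\BR^n$, but we do not
prove that it can be taken nonsingular. Thus the theorem does not decide the
conjecture of Benedetti and Shiota \cite{BS}, which asks for $X=\BR^4$.

In \S2 we compare three descriptions of the Milnor fibration.

In \S3 we extend a fiber bundle over $S^{p-1}$ to a map from a null-cobordism
to $\BR^p$ whose critical points lie on prescribed hypersurfaces. Unlike a
generic extension, it can be made algebraic in such a way that these critical
points stay in an algebraic set disjoint from the boundary.

In \S4 we cut the base and the fibers into small pieces. This realizes the
given open book together with some extra trivial ones (Theorem \ref{cut}).

In \S5 we show that a part of the binding can be filled by any manifold which
it bounds (Theorem \ref{fill}).

In \S6 we use this to absorb the extra pages, and we give applications.

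The plan of cutting a null-cobordism into small pieces and absorbing them is
that of \cite{AK1}, where there is no map to be controlled. We also borrow the
zigzags of Po\'enaru \cite{Po} and the doubling argument of Tognoli \cite{To}.

{\small
\begin{center} Contents\end{center}
\begin{enumerate}
\item[Section 1.] Introduction
\item[Section 2.] Open books and Milnor fibrations
\item[Section 3.] Submersions with mirrors
\item[Section 4.] Decomposition of the base and the fibers
\item[Section 5.] Filling a part of the binding
\item[Section 6.] Realization of open books
\end{enumerate}}

\noindent
Throughout, $p\ge2$, $n=m+1$ and $d=n-p\ge1$. We write $D_r$ for the closed
disc of radius $r$ in $\BR^p$. Cobordism is unoriented. Algebraic sets are
real, and a regular function is a quotient of polynomials whose denominator has
no zeros. Approximations are in the $C^\infty$ topology. We use freely
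Ehresmann's theorem, Hironaka's resolution \cite{Hi}, and the semialgebraic
Sard theorem, curve selection lemma and {\L}ojasiewicz inequalities \cite{BCR}.
We also use the following facts.
\begin{enumerate}
\item[(A)] A closed manifold with finitely many closed submanifolds in general
position is diffeomorphic to a nonsingular algebraic set in which these
submanifolds are nonsingular algebraic subsets \cite{AK1,AK3}.
\item[(B)] A closed manifold is the link of an isolated singular point of an
algebraic set if and only if it bounds. The set can be taken compact and
nonsingular elsewhere \cite{AK1}.
\item[(C)] If $V_1\subset V$ are nonsingular algebraic sets of the same
dimension, then $V\setminus V_1$ is algebraic \cite[3.3.17]{BCR}.
\end{enumerate}

\section{Open books and Milnor fibrations}
\subsection{Open books and page bundles}
\begin{Definition}
An \emph{open book} on a closed $m$-manifold $M$ is a smooth map
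$\phi:M\to\BR^p$ such that $0$ is a regular value and $\phi/|\phi|$ is a
submersion outside the \emph{binding} $K=\phi\inv(0)$. An isomorphism of open
books is a diffeomorphism which preserves $K$ and $\phi/|\phi|$.
\end{Definition}
For $p=2$ this is the usual notion; see \cite{AT} for general $p$. When $M$ is
a sphere, $(M,K)$ is called a Neuwirth--Stallings pair \cite{Lo}.

A \emph{page bundle} is a smooth bundle $E\to S^{p-1}$ whose fiber is a compact
$d$-manifold $F$, together with a trivialization $\partial E=K\times S^{p-1}$.
To specify the trivialization up to isomorphism, it suffices to extend
$\partial E$ to a bundle over the disc. The constructions
$E=\{|\phi|\ge\de\}$ and $M=E\cup(K\times D_1)$ identify isomorphism classes of
open books and of page bundles. Page bundles which lie in a smooth
one-parameter family are isomorphic.

\subsection{The fibration on the tube}
\begin{Definition}
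A \emph{datum} $(Y,L,f)$ consists of compact algebraic sets $L\subset Y$, with
$Y\setminus L$ nonsingular of dimension $n$, and a regular map $f:Y\to\BR^p$
which vanishes on $L$ and is a submersion at all points of $Y\setminus L$ near
$L$.
\end{Definition}
Put $V=f\inv(0)\setminus L$, and let $\rho\ge0$ be a regular function with zero
set $L$. Take $\eps$ so small that $f$ and $\rho|_V$ have no critical points in
$\{0<\rho\le\eps\}$. For $\de\ll\eps$ the \emph{tube}
\[
 \{\rho\le\eps,\ |f|=\de\}
\]
is a page bundle, whose boundary is extended over the disc by
$\{\rho=\eps,\,|f|\le\de\}$. By the curve selection lemma, the differentials on
$V$ of two choices of $\rho$ never point in opposite directions near $L$. So one
$\eps$ serves for all their convex combinations, and the tube does not depend on
the choices. We call a page bundle \emph{algebraic} if it is isomorphic to the
tube of a datum.

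\subsection{The fibration on the link}
\begin{Proposition}\label{link}
Let $E$ be an algebraic page bundle. Then there are an algebraic set
$X\subset\BR^N$ containing $0$, with $X\setminus0$ nonsingular of dimension $n$,
and a linear map $f:\BR^N\to\BR^p$ which is a submersion on $X\setminus 0$ near
$0$, with the following property. For all small $r$, the restriction of $f$ to
$X\cap S_r^{N-1}$ is an open book with page bundle $E$. The tube of $f|_X$ is
also $E$.
\end{Proposition}
\begin{proof}
Let $E$ be the tube of $(Y,L,f)$, and take $\eps<1$. In $\{0<\rho\le\eps\}$ the
critical set of $(f,\rho)$ is closed and misses $V$. By the {\L}ojasiewicz
inequality there is an integer $a$ such that $(f,\rho)$ is a submersion where
$|f|\le\rho^a$, and such that the shortest vector $v$ with $df(v)=f$ satisfies
$|v\rho|\le\rho^{-a}$. Put
\[
 w=\rho^k,\qquad t=|f|^2+w^2,\qquad 2k>3a+1 .
\]
Where $|f|\ge\rho^a$ and $\rho$ is small, we have
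$vt\ge2\rho^{2a}-2k\rho^{2k-1-a}>0$. Where $|f|\le\rho^a$, we can choose another
$v$ with $df(v)=f$ and $v\rho>0$. A partition of unity gives a vector field $v$
on a punctured neighborhood of $L$ with
\[
 df(v)=f,\qquad vt>0 .
\]
Hence $f$ is an open book on each small level $\{t=\eps'\}$. The flow of $v$
preserves $f/|f|$ and carries the tube $\{t\le\eps',\,|f|=\de\}$ onto
$\{t=\eps',\,|f|\ge\de\}$.

By stereographic projection we may assume that $Y$ lies in a unit sphere. Let
$X$ be the image of $y\mapsto(x,w,t,z)=(f(y),w(y),t(y),t(y)y)$. It is the
algebraic set
\[
 t=|x|^2+w^2,\qquad |z|^2=t^2,\qquad t^{1+\deg P}P(x,w,z/t)=0,
\]
where $P$ runs over equations of the graph of $(f,w)$. The map
$Y\setminus L\to X\setminus0$ is biregular, $f$ becomes the projection to $x$,
and the squared norm on $X$ is $t+2t^2$. So the levels of $t$ are the links.
\end{proof}

\subsection{The fibration at infinity}
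Let $U$ be a Zariski open subset of a nonsingular algebraic set of dimension
$n$. Let $u:U\to\BR^p$ and $h:U\to(0,\infty)$ be regular, and assume:
\begin{enumerate}
\item[(T1)] $|u|+h:U\to[0,\infty)$ is proper;
\item[(T2)] the critical set of $u$ is compact;
\item[(T3)] $u$ is proper on the critical set of $(u,h)$.
\end{enumerate}
For $1\ll a\ll b$, the set $E(a,b)=\{|u|=a,\,h\le b\}$ is a page bundle, whose
boundary is extended by $\{|u|\le a,\,h=b\}$. It does not depend on $a,b$.

\begin{Lemma}\label{infinity}
The page bundle $E(a,b)$ is algebraic.
\end{Lemma}
\begin{proof}
Put $s=|u|$. By (T3) there is $\kappa=(2+s^2)^l$ such that $(u,h)$ is a
submersion on $\{h\ge\kappa\}$. There $(u,h)$ is a bundle over a contractible
set, and every boundary trivialization below is induced by this bundle. For
$s\ge a$, let $v$ be the shortest vector with $du(v)=u$. By (T1), $|vh|$ is
bounded on $\{h\le\kappa\}$ by a power of $s$. So for $\psi=(2+s^2)^N$ with $N$
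large,
\begin{equation}\label{steep}
 s\psi'>\psi+\kappa+|vh|\qquad\text{on }\{h\le\kappa,\ s\ge a\}.
\end{equation}
Put $H=\psi+h$, $f=u/H$ and $\rho=1/H$. Both $f$ and $\rho$ tend to $0$ at
infinity. By resolution they extend regularly to a nonsingular
compactification $Y$ of $U$, and they vanish on $L=Y\setminus U$.

Where $h\ge\kappa$, the map $f$ is a submersion because $(u,h)$ is. Where
$h\le\kappa$ and $H$ is large, $f/|f|=u/|u|$ is a submersion, and
$df(v)=(1-vH/H)f\neq0$ by \eqref{steep}. So $(Y,L,f)$ is a datum.

Its tube is $\{\psi+h=s/\de,\ s\ge\de/\eps\}$. Since $\psi+\kappa$ is convex, the
part where $h\ge\kappa$ lies over a single arc of the $(s,h)$-plane. Thus it is a
collar. The remaining part is the member $\la=1$ of the family
\[
 \{\psi+\la h=s/\de,\ h\le\kappa,\ s\ge a\},\qquad 0\le\la\le1 .
\]
For small $\de$ these sets are compact and miss $\{s=a\}$. By \eqref{steep} they
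are transverse to $v$ and to $\{h=\kappa\}$, so they form a family of page
bundles. The member $\la=0$ is $E(s_1,\kappa(s_1))$ for a large $s_1$.
\end{proof}

\section{Submersions with mirrors}
\subsection{Mirrors}
A system of \emph{mirrors} in a compact $n$-manifold $W$ is a finite family of
closed hypersurfaces $Z_i$ in the interior, in general position, with compatible
tubular neighborhoods. Thus each point has \emph{adapted coordinates}
$((x_i)_{i\in I},y)$, where $I$ indexes the mirrors through the point, $x_i$ is
the normal coordinate of $Z_i$, and the tubular projection onto $Z_i$ sets $x_i$
equal to $0$. The mirrors may be one-sided, so $x_i$ is defined only up to sign.
Put $Z=\bigcup Z_i$. Let $\rho_i$ be a function of $x_i^2$ which equals $x_i^2$
near $Z_i$, is positive off $Z_i$, and equals $1$ outside the tube.

Let $T'$ be the vector bundle with the local coframes $d(x_i^2),dy$. The natural
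map $j:TW\to T'$ is an isomorphism off $Z$.

\begin{Definition}
A map $g:W\to\BR^p$ is a \emph{submersion with mirrors} if near every point it
has the form $G((x_i^2)_{i\in I},y)$, where $G$ is a submersion. Then $dg$ is an
epimorphism $T'\to\BR^p$.
\end{Definition}

\subsection{Existence}
Let $\theta:\widehat E\to S^{p-1}$ be a smooth bundle whose total space is a
closed $m$-manifold which bounds. We consider manifolds $W$ with a collar
$\widehat E\times[1,4]$, where $\partial W=\widehat E\times1$. On the collar we
have the submersion $t\theta$, where $t\in[1,4]$.

\begin{Lemma}\label{formal}
There are such a $W$, mirrors away from the collar, and an epimorphism
$\Lambda:T'\to\BR^p$ which equals $d(t\theta)$ on the collar.
\end{Lemma}
\begin{proof}
The bundle $\ker d\theta$ is stably isomorphic to $T\widehat E$. So all
Stiefel--Whitney numbers of its classifying map vanish, and it extends to a
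bundle $\xi$ over some null-cobordism $W_0$ \cite[\S17]{CF}. On the collar,
$d(t\theta)$ gives an isomorphism $TW_0\cong\xi\oplus\BR^p$. We obtain a
difference class $\Delta(W_0)\in KO(W_0,\partial W_0)$. Write it as
$[\mathcal E]-r$, where $\mathcal E$ is a Euclidean bundle of rank $r$ with an
orthonormal frame $b_1,\dots,b_r$ over the collar.

On the flag bundle of $\mathcal E$ we have
$\mathcal E=\ell_1\oplus\dots\oplus\ell_r$, and the vertical tangent bundle is
$\bigoplus_{i<k}\ell_i\otimes\ell_k$. Over the collar, the projections of $b_k$
to $\ell_i$ for $i<k$ form a section of $\bigoplus_{i<k}\ell_i$. It vanishes
transversely, exactly at the standard flag. Extend it generically and let $W$ be
its zero set. Then $W\to W_0$ is a diffeomorphism over the collar, and with the
pull-back of $\xi$ we get
\[
 \Delta(W)=\sum_i(\ell_i-1)+\sum_{i<k}(\ell_i\otimes\ell_k-\ell_i).
\]
All these line bundles are trivialized over the collar. For such a line bundle
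$\ell$, the class $\ell-1$ has finite order, as it comes from the finite group
$\widetilde{KO}(\BR P^N)$. Hence $\Delta(W)=\sum_{i=1}^k(\la_i-1)$ for some line
bundles $\la_i$ trivialized over the collar.

Take generic sections $s_i$ of $\la_i$ which equal $1$ on the collar. Use their
zero sets as mirrors, and rescale so that $|s_i|^2=\rho_i$. With the flat metric
connections $\nabla$, the maps
\[
 v\mapsto(jv,(\nabla_vs_i)_i),\qquad
 (v',(\sigma_i)_i)\mapsto(2\langle s_i,\sigma_i\rangle-d\rho_i(v'))_i
\]
form an exact sequence $0\to TW\to T'\oplus\bigoplus\la_i\to\BR^k\to0$, as one
checks in adapted coordinates. Therefore $T'$ and $\xi\oplus\BR^p$ are stably
isomorphic relative to the collar.

It follows that they are isomorphic outside one ball in each component of $W$,
and that they differ on this ball by an element of the kernel of
$\pi_{n-1}O(n)\to\pi_{n-1}O$. This kernel is generated by the reflection map
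$x\mapsto1-2x\,{}^t\!x$. It has order at most two for odd $n$, and for even $n$ it
is detected by the Euler number \cite[\S23]{St}. Add a small sphere as a new
mirror. The differential of a radial fold along this sphere trivializes the new
$T'$ on a slightly larger ball, and on the boundary it is homotopic to the
reflection map. So $T'$ changes by a generator. For even $n$ the sign of the
change depends on the sign of $\det j$, which is reversed across a mirror. Both
signs are thus available, and finitely many spheres give
$T'\cong\xi\oplus\BR^p$ relative to the collar.
\end{proof}

\begin{Proposition}\label{mirror}
There is a submersion with mirrors $g:W\to\BR^p$ which equals $t\theta$ on the
collar, with all mirrors away from the collar.
\end{Proposition}
\begin{proof}
We use two forms of the $h$-principle. Near a polyhedron of positive
codimension, a bundle epimorphism to $\BR^p$ is homotopic to the differential
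of a submersion, relative to a subpolyhedron near which it already is one
(Gromov, see \cite[\S7.2]{EM}). On an open manifold, two submersions with
homotopic differentials are homotopic through submersions \cite{Ph}.

Take $W$ and $\Lambda$ from Lemma \ref{formal}. Triangulate $W$ finely, with the
collar and the mirrors as subcomplexes. We construct $g$ near the skeleta, with
$dg$ homotopic to $\Lambda$. Let $\sigma$ be a simplex of dimension less than $n$,
and suppose $g$ is defined near $\partial\sigma$. A slightly smaller simplex
$\sigma_0$ lies on a fixed set $I$ of mirrors. Near $\partial\sigma_0$ we have
$g=G((x_i^2)_{i\in I},y)$. By the first principle, $G$ extends to a submersion
near $\sigma_0\subset\BR^n$ in the required homotopy class. This extends $g$.

It remains to extend $g$ over a ball in each $n$-simplex. Use polar coordinates
$(z,r)$, with $g$ defined near the shell $1\le r\le2$. There $dg$ is
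null-homotopic. By the second principle there are submersions $G_\la$ near the
shell, with $G_0$ linear and $G_1=g$. Define
\[
 g(z,r)=G_{\la(r)}(z,\zeta(r)).
\]
Here $\zeta:[1,2]\to[1,2]$ is the identity near the ends and oscillates many
times, with turning points of the form $c\pm(r-r_0)^2$. The function $\la$ goes
from $0$ to $1$, is constant near the ends and the turning points, and satisfies
$|\la'|\le\eta|\zeta'|$. With enough oscillations $\eta$ is as small as we like.
Then $g$ is a submersion with the new mirrors $\{r=r_0\}$, and it extends over
$r\le1$ by $G_0$.
\end{proof}

\subsection{Algebraic approximation}
\begin{Proposition}\label{even}
Let $Y$ be a compact nonsingular algebraic set containing $W$ as a domain, and
assume that the mirrors are nonsingular algebraic subsets. Let $g:Y\to\BR^p$ be
smooth and a submersion with mirrors near $W$. Then $g$ can be approximated by
regular maps $g_1$ with the following property.
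\begin{enumerate}
\item[$(*)$] Every point of $W$ has coordinates $((x_i)_{i\in I},y)$ with
$Z_i=\{x_i=0\}$, in which $\partial g_1/\partial x_i=x_ia_i$ with $a_i$ smooth,
and the vectors $a_i$ and $\partial g_1/\partial y_l$ span $\BR^p$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $J_i$ be the ideal of $Z_i$, and let $\Theta$ be the module of vector fields
tangent to all mirrors. We use these in both the smooth and the regular sense.
Call $e_i\in\Theta$ an \emph{Euler field} of $Z_i$ if
$e_i\equiv x_i\partial/\partial x_i$ modulo $J_i\Theta$. Write $\cL_i$ for its Lie
derivative. A function $F$, or a field $F\in\Theta$, is \emph{$i$-even} if
$\cL_iF$ lies in $J_i^2$, respectively in $J_i^2\Theta$. We note two facts.
\begin{enumerate}
\item[(a)] Sums and products of $i$-even functions are $i$-even. If $v$ and $F$
are $i$-even, then so is $\cL_vF$, because
$\cL_i\cL_v=\cL_{[e_i,v]}+\cL_v\cL_i$.
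\item[(b)] $(1-\cL_i)F$ is always $i$-even, because $\cL_i$ acts as $0$ modulo
$J_i$ and as $1$ on $J_i/J_i^2$, and likewise on $\Theta$.
\end{enumerate}
Take $e_i=\chi(x_i^2)\,x_i\partial/\partial x_i$ with a cut-off function $\chi$.
Then $[e_i,e_l]=0$ and $e_i\rho_l=0$ for $i\ne l$, and $g$ is $i$-even for all $i$.

Regular Euler fields exist Zariski locally, hence globally by a regular
partition of unity. Two Euler fields of $Z_l$ differ by an element of
$J_l\Theta$, so $e_l$ is approximated by a regular Euler field $\tilde e_l$.
Similarly $\rho_l$ is approximated by a regular generator $\tilde\rho_l\ge0$ of
$J_l^2$. Define inductively
\[
 e_l'=(1-\cL_{l-1}')\cdots(1-\cL_1')\tilde e_l,\qquad
 \rho_l'=(1-\cL_{l-1}')\cdots(1-\cL_1')\tilde\rho_l,
\]
where $\cL_i'$ belongs to $e_i'$. These approximate $e_l$ and $\rho_l$. The
function $\rho_l'$ generates $J_l^2$, and $e_l'$ is an Euler field since
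$[\Theta,\tilde e_l]\subset J_l\Theta$. For regular objects, evenness will refer to
the fields $e_i'$. By (a) and (b), $e_l'$ and $\rho_l'$ are $i$-even for $i<l$.

We claim that a smooth function $F$ which is $i$-even for all $i\le l$ is a limit
of regular functions with the same property, as $e_i',\rho_i'$ tend to
$e_i,\rho_i$. For $l=0$ this is Weierstrass' theorem. For $l>0$ write
$e_lF=\rho_lA$. If $i<l$, then $\rho_l\,e_iA=e_le_iF\in J_i^2$, so $A$ is $i$-even.
Take regular approximations $F_1,A_1$ of $F,A$ which are $i$-even for $i<l$. Then
\[
 F_1-e_l'F_1+\rho_l'A_1
\]
approximates $F$, and it is $i$-even for $i\le l$ by (a) and (b). This proves the
claim.

Applying it to $g$, we get $g_1$ with $e_i'g_1=\rho_i'A_i$ for all $i$. At each
point of $W$ the $A_i$ and the image of $dg_1$ span $\BR^p$, since this open
condition holds for $g$.

Fix a point lying exactly on the mirrors $Z_i$, $i\in I$. Apply the operators
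$1-\cL_i'$, $i\in I$, in increasing order of $i$, to functions which are
coordinates along $\bigcap_IZ_i$. Call the results $y$. For $l\in I$, apply the
operators with $i\in I\setminus\{l\}$ to $\rho_l'$. The result is locally the
square of a defining function $x_l$ of $Z_l$. All of $y$ and $x_l^2$ are $i$-even
for $i\in I$. So in these coordinates $e_i'-x_i\partial/\partial x_i$ is $x_i^2$
times a smooth field, and $(*)$ follows.
\end{proof}

From now on $\rho_i$ denotes the regular function $\rho_i'$.

\begin{Lemma}\label{boxes}
Assume $(*)$. Then $W$ is covered by finitely many open boxes $B$ such that
$g_1$ is a submersion on $B\setminus Z$, and every component of each of its fibers
in $B\setminus Z$ embeds in $\BR^d$. The same holds for $g_1+R\prod\rho_i$ whenever
$R$ is $C^1$-small on $B$.
\end{Lemma}
\begin{proof}
On each open orthant use the coordinates $(x_i^2,y)$. The partial derivatives of
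$g_1$ are then $a_i/2$ and $\partial g_1/\partial y_l$. On a small box they form a
nearly constant matrix of rank $p$, also after the perturbation. Adding $d$
suitable linear functions gives a map to $\BR^n$ whose differential is close to a
fixed invertible matrix. On a convex set such a map is an embedding.
\end{proof}

\section{Decomposition of the base and the fibers}
\subsection{Cells in the base}
\begin{Lemma}\label{cells}
For every proper algebraic subset $\mathcal A\subset\BR^p$ there are a non-empty
Zariski open set $\Omega\subset\BR^p\setminus\mathcal A$ and a regular map
$q:\Omega\to\BR^p$ such that each connected component $c$ of $\Omega$ has the
following properties.
\begin{enumerate}
\item $q:c\to\BR^p$ is a diffeomorphism.
\item $c=\{b\in\Omega\,|\,\tau_1(b)>0,\dots,\tau_k(b)>0\}$ for polynomials
$\tau_i$ without zeros in $\Omega$.
\item For every $b\in\Omega\setminus c$, some ray from $b$ misses $\bar c$.
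\end{enumerate}
\end{Lemma}
We call these components the \emph{cells}.
\begin{proof}
We use a cylindrical decomposition and induction on $p$, starting from $p=0$.
After a linear change of coordinates, $\mathcal A$ lies in the zero set of a
polynomial which is monic in $x_p$. Let $P$ be the square-free part of the
product of this polynomial and all its non-zero $x_p$-derivatives. Apply the
induction hypothesis to the zero set of the discriminant of $P$, and call the
result $\Omega',q'$. Put $\Omega=\{(x',x_p)\,|\,x'\in\Omega',\,P\ne0\}$. Its cells are
the bands into which the real roots of $P$ divide the cylinders over the cells
of $\Omega'$. Assertion (2) follows from Thom's lemma \cite[2.5.4]{BCR}, and (3)
holds with a vertical ray.

Choose a regular function $\mu$ on $\Omega'$ with $\mu>\sum|\Im r|^{-2}$, where
the sum is over the non-real roots $r$ of $P(x',\cdot)$. Put
\[
 q=(q',q_p),\qquad q_p=\mu\,x_p-\frac1P\frac{\partial P}{\partial x_p}.
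\]
Then $\partial q_p/\partial x_p=\mu+\sum_r(x_p-r)^{-2}>0$, where now $r$ runs over
all roots. On each vertical interval of a band, $q_p$ goes from $-\infty$ to
$+\infty$. This proves (1).
\end{proof}

The next lemma lets us cut the fibers over one cell without touching those over
the others.

\begin{Lemma}\label{local}
Let $c$ be a cell and $\eta$ a positive continuous semialgebraic function on
$c$. There is a polynomial $R(b,T)$ in $T$, with coefficients regular on
$\Omega$, with the following properties. For $b\notin c$ it has no real root.
For $b\in c$ it has real roots, and they are simple and satisfy $|T|<\eta(b)$.
\end{Lemma}
\begin{proof}
Put $R_0=T$ and $R_i=R_{i-1}^2-\eps_i\tau_i$. If $\tau_i<0$, then $R_i$ has no real
root. If $\tau_i>0$ and $\eps_i>0$ is small, then $R_i$ has two simple real roots
near each real root of $R_{i-1}$, and no others. The required bound on $\eps_i$ is
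semialgebraic and locally uniform on $\Omega$, so some positive regular function
satisfies it. Take $R=R_k$.
\end{proof}

\subsection{Realization with extra pages}
\begin{Theorem}\label{cut}
Let $E$ be the page bundle of an open book, with binding $K$, on a manifold $M$
which bounds. There are compact $d$-dimensional submanifolds $A\subset\BR^d$ and
$C_0\subset K\times[0,1)$, where $C_0$ is a neighborhood of $K\times0$, such that
\[
 \bigl(E\cup(C_0\times S^{p-1})\bigr)\ \sqcup\ (A\times S^{p-1})
\]
is algebraic. Here $C_0$ is attached to each page along $K\times0$.
\end{Theorem}
\begin{proof}
\emph{Step 1. The smooth model.}
Let $F'$ be a copy of the page, and put $\widehat E=E\cup(F'\times S^{p-1})$. Attach
$F'\times D_1$ to a null-cobordism of $M$ along $K\times D_1$. The result $W'$ has
boundary $\widehat E$. Take $W$ and $g$ from Proposition \ref{mirror}, and put
\[
 Y=W'\cup W,\qquad \cO=W'\cup(\widehat E\times[1,4]),\qquad
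 W^\circ=\overline{Y\setminus\cO}.
\]
Then $\cO=\cM\cup\cN$, where $\cN=F'\times D_4$ and $\cM\cap\cN=K\times D_4$. Extend
$g$ over $W'$ so that $|g|\le1$ on $W'$ and $g$ is the projection on $\cN$. The
following statement holds for $g$, and hence for every map $C^1$-close to it on
$\cO$.
\begin{enumerate}
\item[$(\dagger)$] The map is a submersion on $\cN$ and on $\cM\cap\cN$. Its critical
values on $\cO$ lie in $D_{5/4}$. The part of $\cM$ over $\partial D_{3/2}$ is the
page bundle $E$.
\end{enumerate}

\emph{Step 2. The cells.}
By (A) we may assume that $Y$ and the mirrors are nonsingular algebraic sets.
Take a close approximation $g_1$ as in Proposition \ref{even}. By the theorems
of Weierstrass and Sard there are polynomials $Q_1,\dots,Q_r$ on $Y$ such that:
\begin{itemize}
\item they vanish transversely, and their zero sets and the mirrors are in
general position;
\item the sets $\{Q_i<-1\}$ cover $W^\circ\cup\{t\ge2.9\}$;
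\item each $B_i=\{Q_i\le1\}$ lies in a box of Lemma \ref{boxes} which is
contained in $W^\circ\cup\{t>2.5\}$;
\item if $B_i$ meets $W^\circ$, then $B_i\subset W^\circ\cup\{t>3.5\}$.
\end{itemize}
Let $\mathcal A$ be a proper algebraic set which contains $\partial D_2$,
$\partial D_3$, and the critical values of $g_1$ on every intersection of one or
more of the hypersurfaces $Z_i$ and $\{Q_l=0\}$. Apply Lemma \ref{cells}, and fix a
cell $c_0\subset D_2$. We may assume that $q|_{c_0}$ preserves the orientation.

\emph{Step 3. Moving the remaining critical values into $c_0$.}
By the disc theorem there is a diffeomorphism $\beta$ of $\BR^p$, supported in
$D_2$, which equals $(q|_{c_0})\inv$ on $D_{3/2}$. Consider the map which is
$\beta\circ g_1$ on $\cO$ and $g_1$ on $W^\circ$. It has the form
\[
 g_1+R\,\prod\rho_i\prod Q_l^2,
\]
where $R$ is smooth and vanishes on $W^\circ\cup\{t\ge2.1\}$. Replace $R$ by a close
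polynomial approximation, and call the result $g_2$. Then $(\dagger)$ holds for
$\beta\inv\circ g_2$. The conclusion of Lemma \ref{boxes} holds for $g_2$ on the
boxes containing the $B_i$. Moreover $g_2=g_1$ on all the hypersurfaces of
Step 2, so the critical values considered there are unchanged.

\emph{Step 4. Cutting functions.}
For each cell $c$ we define a finite family $\cQ_c$ of polynomials. If $c$ lies
outside $D_3$, we take all the $Q_i$.

Let $c\subset D_3$. Then $g_2\inv(\bar c)$ is the disjoint union of an inner part in
$W^\circ$ and an outer part in $W'\cup\{t<3.1\}$. We put into $\cQ_c$ those $Q_i$ for
which $B_i$ meets $W^\circ$. They exceed $1$ on the outer part. For the outer
part we add further polynomials, which exceed $1$ on $W^\circ$, as follows.

Suppose $c\neq c_0$. The map $g_2|_{\cO}$ is a bundle over
$D_3\setminus\beta(D_{5/4})$. This set is homotopy equivalent by inclusion to
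$\BR^p\setminus\beta(0)$. So by Lemma \ref{cells}\,(3) the bundle is trivial near
$\bar c$. On its closed fiber choose functions $Q$ which vanish transversely and
in general position, such that the sets $\{Q<-1\}$ cover the fiber and each
$\{Q\le1\}$ lies in a coordinate ball. Extend them by the trivialization and
approximate them by polynomials.

For $c=c_0$ do the same with the trivial bundle $g_2|_{\cN}$, whose fiber is $F'$.
Here we cover only $F''=F'\setminus(K\times[0,1))$, the complement of a collar. We
use balls in the interior of $F'$, and we require $Q>1$ on $\cM$.

In all cases we have the following. At a point over $c$ which lies on at least
one of the hypersurfaces $Z_i$ and $\{Q=0\}$, $Q\in\cQ_c$, the map $g_2$ together
with the defining functions of those hypersurfaces is a submersion. Since $g_2$
is proper, this remains true over $b\in c$ for all levels $\{Q=T_Q\}$ with
$|T_Q|<\eta_c(b)$. Here $0<\eta_c<1$ can be taken continuous and semialgebraic.
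Let $R_c$ be given by Lemma \ref{local}. On $g_2\inv(\Omega)$ put
\[
 \omega=\prod_i\rho_i\ \prod_c\prod_{Q\in\cQ_c}R_c(g_2,Q)^2,
\]
and define
\[
 U=\{\omega\ne0\},\qquad u=q\circ g_2,\qquad h=1/\omega .
\]

\emph{Step 5. The fibration at infinity.}
Condition (T1) holds because $g_2$ and $q$ are proper. The critical set of $u$ is
that of $g_2|_{\cO}$. It is a compact subset of $\cM$ over $c_0$, where
$\omega\ne0$. This is (T2). Over a cell $c$, only the factors $\rho_i$ and
$R_c(g_2,Q)$ can vanish. So near a zero of $\omega$ there are coordinates
$(g_2,x_1,x_2,\dots)$ in which $\omega$ is a unit times $x_1^2\cdots x_k^2$. Hence
$(g_2,\omega)$ is a submersion at the nearby points of $U$, which gives (T3). By
Lemma \ref{infinity}, $E(a,b)$ is algebraic. It remains to identify it.

A component of $U$ over $c$ cannot cross a hypersurface on which $Q\in\cQ_c$
equals a root of $R_c$. So if it meets $\{Q<-1\}$, it lies in $\{Q<1\}$. Let $U_0$ be
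the union of the components in the outer part over $c_0$ which miss
$F''\times c_0$. Every other component meets some $\{Q<-1\}$. On such a component
$u$ is a submersion, and the components of its fibers embed in $\BR^d$. Hence the
part of $\{|u|\le a,\,h\le b\}$ outside $U_0$ is a product $A\times D_a$ with
$A\subset\BR^d$.

The set $U_0$ contains the part of $\cM$ over $c_0$, and the rest of $U_0$ lies in
$K\times[0,1)\times c_0$. For $b\gg a$, the part of $\{|u|\le a,\,h\le b\}$ in
$U_0\cap\cN$ is a bundle over $D_a$, hence a product $C_0\times D_a$. On the part of
$\cM$ over $c_0$ we have $u=\beta\inv\circ g_2$ wherever $|u|\le3/2$. By $(\dagger)$,
the level $\{|u|=a\}$ there is $E$ for $a=3/2$, and hence for every larger $a$.
\end{proof}

\section{Filling a part of the binding}
\subsection{A relative approximation lemma}
We need a relative Nash--Tognoli theorem (compare \cite[\S2.8]{AK3}) with
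contact of high order. We include the proof.

\begin{Lemma}\label{tognoli}
Let $Y$ be a compact nonsingular algebraic set, $S\subset Y$ an algebraic subset,
and $f:Y\to\BR^p$ regular. Let $Y^\#$ be a closed manifold and
$f^\#:Y^\#\to\BR^p$ a smooth map which agree with $Y$ and $f$ on a neighborhood of
$S$. For every integer $a\ge1$ there are a nonsingular algebraic set $Y'$
containing $S$ as an algebraic subset, a diffeomorphism $\psi:Y^\#\to Y'$ fixing
$S$, and a regular map $f':Y'\to\BR^p$, such that $f'\circ\psi-f^\#$ is arbitrarily
small and vanishes to order $a$ along $S$.
\end{Lemma}
\begin{proof}
We first make an observation. Suppose a smooth function agrees with a regular
function $F$ near an algebraic set $\{\sigma=0\}$. Then it equals $F+\sigma^aR$ with
$R$ smooth. Approximating $R$ on a compact set, we get regular approximations with
an error which vanishes to order $a$ on $\{\sigma=0\}$.

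Glue the complements in $Y$ and $Y^\#$ of a neighborhood of $S$, and add an
algebraic model of this closed manifold to $Y$. Now there is a cobordism from
$Y$ to $Y^\#$ which is a product near $S$. Embed its double $\cD$ in
$\BR^N\times\BR^2$ so that it coincides with $Y\times S^1$ near the algebraic set
\[
 \Sigma=(S\times S^1)\cup(Y\times(-1,0)),
\]
and so that the last coordinate $t$ cuts out $(Y\times(-1,0))\sqcup Y^\#$
transversely. We identify $S$ with $S\times(1,0)\subset Y^\#$.

Near $\cD$ choose a symmetric matrix $A(x)$ and a vector $w(x)$, depending
smoothly on $x$, with the following properties on $\cD$: the matrix $A$ is the
orthogonal projection to the normal space, $w=0$, and $dw$ is positive definite
on the normal space. We can take them regular near $\Sigma$. Indeed the Gauss map
of $Y\times S^1$ is regular, and for $w$ we can use the gradient of the sum of
squares of generators of its ideal. Let $A',w'$ be regular approximations as in
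the observation. Consider the algebraic set
\[
 \mathcal X=\{(x,\Pi)\,|\,\Pi A'(x)(1-\Pi)=0,\ \Pi w'(x)=0\},
\]
where $\Pi$ runs over the orthogonal projections of rank $\operatorname{codim}\cD$.
Near the graph of $A|_{\cD}$ both equations are transverse, and the first says
that $\Pi$ is the spectral projection of $A'(x)$ for the eigenvalues near $1$. So
$\mathcal X$ has an open and closed subset $\cD'$ of nonsingular points, whose
projection is close to $\cD$ and has contact of order $a$ with it along $\Sigma$.
We identify $\Sigma$ with its graph, which is an algebraic subset of $\cD'$.

Let $\sigma\ge0$ be a polynomial with zero set $\Sigma$ in $\mathcal X$. Let
$\kappa\ge0$ be a proper polynomial which is less than $1$ on $\cD'$ and greater
than $2$ on $\mathcal X\setminus\cD'$. For large $l$, the function
$t'=t+\sigma^a\kappa^l$ is positive on $\mathcal X\setminus\cD'$ and close to $t$ on
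$\cD'$. Its zero set is nonsingular. It is the disjoint union of
$Y\times(-1,0)$ and a manifold $Y'$, which is algebraic by (C). The projection of
$Y'$ is close to $Y^\#$ and has contact of order $a$ with it along $S$. Let
$\psi\inv$ be the nearest point projection to $Y^\#$. Finally, extend $f^\#$ to the
ambient space so that it is regular near $S$, and obtain $f'$ from the
observation.
\end{proof}

\subsection{Extension of the pages}
\begin{Theorem}\label{fill}
Let $(Y,L,f)$ be a datum with tube $E$. Let $V_1\subset f\inv(0)$ be an algebraic
set such that $V_1\setminus L$ is open in $f\inv(0)$ and consists of regular points
of $f$. Write the binding as $K_1\sqcup K_2$, where $K_1$ is the part in $V_1$. If
$C$ is any compact manifold with $\partial C=K_2$, then $E\cup(C\times S^{p-1})$ is
algebraic.
\end{Theorem}
\begin{proof}
By resolution we may assume that $Y$ is nonsingular. Put
$C_1=V_1\cap\{\rho\ge\eps\}$. It has a tubular neighborhood $C_1\times D_{2\de}$ in
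$\{\rho\ge\eps\}$ on which $f$ is the projection. Form the compact manifold
\[
 T=\{\rho\le\eps,\,|f|\le2\de\}\cup(C_1\times D_{2\de})\cup(C\times D_{2\de}).
\]
It contains a neighborhood in $Y$ of $S=L\cup V_1$. The map $f$ extends by the
projection to $f^\#:T\to D_{2\de}$, which is a submersion off $L$. The boundary
$\partial T$ is a bundle over the sphere, with a closed fiber $P$.

We may assume that $P$ bounds. Otherwise add to $Y$ an algebraic model of
$P\times S^p$, mapped to $\BR^p$ by the projection $S^p\to D_1$, and add
$P\times\{\text{pole}\}$ to $V_1$. This does not change the tube. Now the class of
$\partial T\to S^{p-1}$ in the bordism group
$\mathfrak N_m(S^{p-1})=\mathfrak N_m\oplus\mathfrak N_d$ vanishes. So we can complete
$T$ to a closed manifold $Y^\#$ and extend $f^\#$ with $|f^\#|\ge2\de$ outside $T$.

By the {\L}ojasiewicz inequality, the least singular value of $df^\#$ on $T$ is at
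least a positive constant times $\operatorname{dist}(\cdot,L)^{a-1}$, for some $a$.
Apply Lemma \ref{tognoli} with this $a$, and identify $Y'$ with $Y^\#$ by $\psi$. For
$0\le\la\le1$, the map $f_\la=f^\#+\la(f'-f^\#)$ vanishes on $S$, is a submersion on
$T\setminus L$, and has norm greater than $\de$ outside the interior of $T$.

In particular $f'^{-1}(0)\setminus L$ is nonsingular of dimension $d$. By (C),
applied in the affine variety $Y'\setminus L$, the set
\[
 L'=L\cup(f'^{-1}(0)\setminus V_1)
\]
is algebraic. So $(Y',L',f')$ is a datum, and
$f'^{-1}(0)\setminus L'=V_1\setminus L$. Let $\rho',\eps',\de'$ define its tube, and put
$C_1'=V_1\cap\{\rho'\ge\eps'\}$. The tube is obtained from $\{|f'|=\de'\}$ by removing
the interior of the product $C_1'\times S^{p-1}$ lying near $C_1'$. The same
construction with $f_\la$ gives a family of page bundles.

As in \S2.2, the differentials of $\rho$ and $\rho'$ on $V_1$ are never opposite
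near $L$. So $C_1'$ is isotopic to $C_1$ in $V_1\setminus L$. Therefore the member
$\la=0$ of the family is $E\cup(C\times S^{p-1})$.
\end{proof}

\section{Realization of open books}
\subsection{The main theorem}
\begin{Theorem}\label{main}
Let $\phi:M\to\BR^p$ be an open book with non-empty binding on a closed
$m$-manifold. The following conditions are equivalent.
\begin{enumerate}
\item $M$ is the boundary of a compact manifold.
\item There are a real algebraic set $X\subset\BR^N$ containing $0$, with
$X\setminus0$ nonsingular, and a polynomial map $f:(X,0)\to(\BR^p,0)$ with no
critical points in $X\setminus0$ near $0$, such that for all small $r$ the
restriction of $f$ to $X\cap S_r^{N-1}$ is an open book isomorphic to $\phi$.
\end{enumerate}
Moreover $f$ can be chosen so that its fibration on the tube is isomorphic to
the page bundle of $\phi$.
\end{Theorem}
\begin{proof}
By (B), condition (2) implies (1). Assume (1), and let $E$ be the page bundle
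of $\phi$. By Proposition \ref{link} it suffices to show that $E$ is algebraic.

The binding $K$ bounds a page. By (B) it is the link at $0$ of a compact
algebraic set $\Gamma$ which is nonsingular off $0$. Put
\[
 Y_1=\{(v,s,x)\in\Gamma\times\BR\times\BR^p\,|\,s^2+|x|^2=|v|^4\},\qquad f_1=x .
\]
The map $f_1$ is a submersion where $s\ne0$, and also where $v\ne0$ is a regular
point of $|v|$ on $\Gamma$. So $(Y_1,0,f_1)$ is a datum. With $\rho=|v|^2$ we see that
its tube is the product $(K\times[2,3])\times S^{p-1}$. The two ends $K\times2$ and
$K\times3$ of the page correspond to the algebraic sets
\[
 V_-=\{x=0,\ s=-|v|^2\},\qquad V_+=\{x=0,\ s=|v|^2\}.
\]

Take the disjoint union of this datum and the one given by Theorem \ref{cut}.
Since $K\ne\emptyset$ and $A\subset\BR^d$, we can embed $A$ in $K\times(1,2)$. Let $C$ be
the closure of
\[
 (K\times[0,2])\setminus(C_0\cup A).
\]
Its boundary is the whole binding except $K\times3$. Apply Theorem \ref{fill}
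with $V_1=V_+$. The resulting algebraic page bundle is
\[
 E\cup\bigl((C_0\cup C\cup A\cup(K\times[2,3]))\times S^{p-1}\bigr)
 =E\cup(K\times[0,3]\times S^{p-1})\cong E .\qedhere
\]
\end{proof}

\subsection{Applications}
Taking $M=S^{n-1}$ removes the symmetry hypothesis of \cite{Lo}, at the price
of a singular point in the source.

\begin{Corollary}
Every Neuwirth--Stallings pair $(S^{n-1},K)$ with $K\ne\emptyset$, together with
any given fibration, is realized by a polynomial map with an isolated critical
point on an algebraic germ $(X,0)$. This germ is homeomorphic to $(\BR^n,0)$ by a
map which is a diffeomorphism off the origin.
\end{Corollary}

A page bundle with fiber $F$ is given by its \emph{monodromy}, a clutching class
in $\pi_{p-2}\operatorname{Diff}(F\operatorname{rel}\partial F)$.

\begin{Corollary}
Let $F$ be a compact manifold with non-empty boundary. A class in
$\pi_{p-2}\operatorname{Diff}(F\operatorname{rel}\partial F)$ is the monodromy of a map
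as in Theorem \ref{main}\,(2) if and only if all Stiefel--Whitney numbers of the
associated closed manifold vanish. Every class occurs in each of the following
cases:
\begin{enumerate}
\item $F$ is a surface and $p=2$;
\item $F$ is acyclic modulo $2$, for instance a disc, and $p$ is arbitrary.
\end{enumerate}
\end{Corollary}
\begin{proof}
The criterion follows from Thom's theorem. In case (1), $M$ is a closed
$3$-manifold. In case (2), it is a homology sphere modulo $2$. Both bound.
\end{proof}

By Giroux's theorem \cite{Gi}, every cooriented contact structure on a closed
manifold is supported by an open book. We obtain the following.

\begin{Corollary}
A closed cooriented contact manifold of dimension at least three is supported by
the Milnor open book of a polynomial map to $\BR^2$ on a real isolated singularity
if and only if the manifold bounds. In particular this holds for every closed
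cooriented contact $3$-manifold.
\end{Corollary}
In contrast, a $3$-manifold carries at most one contact structure, up to
isomorphism, which comes from a complex singularity \cite{CNP}.

\begin{Remark}
The binding was assumed non-empty only to make room for $A$. Suppose the binding
is empty, so that $M\to S^{p-1}$ is a bundle with closed fiber, and suppose it has
a section with trivial normal bundle. Removing a neighborhood of the section
gives the page bundle of an open book on a manifold cobordant to $M$. If $M$
bounds, we can realize it and then fill the whole binding with a disc by
Theorem \ref{fill}. So Theorem \ref{main} holds in this case too. We do not know
whether it holds for every bundle with closed fiber.
\end{Remark}

\end{document}
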